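# Spin Transport with Backflow in Large Polarized Fermi Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the relaxation of the spin dipole mode of a trapped, spin-imbalanced Fermi gas at unitarity, including the inhomogeneity of the cloud and the motion of the majority atoms. In the limit of large atom number, linear hydrodynamics reduces to a single diffusion equation at any temperature, polarization and trap anisotropy. Only a fraction of the dipole is overdamped, and the equation of state fixes this fraction. For degenerate polarons it vanishes as $T^2$, and its decay is governed by heat conduction. The integrated relaxation time then follows a $T^4$ law, which we obtain in closed form, in place of the $T^2$ spin drag law. A polarized superfluid core acts as a short circuit. For finite elongated clouds we find the viscous correction through which backflow sets in.

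## 1. Introduction

Transport coefficients of atomic gases are usually inferred from the way a cloud returns to equilibrium. For spin, the standard probe is the separation $d(t)$ between the centers of mass of the two components. At a Feshbach resonance it relaxes slowly, revealing a diffusivity of order $\hbar/m$ [1]. To interpret such a measurement, one must know which local property controls the global relaxation time.

Sommer, Ku and Zwierlein measured this time $\tau$ in polarized gases [2]. With $\hbar=k_B=1$, they reported $\tilde\tau=\omega_z^2\tau/E_F$, where $\omega_z$ is the axial trap frequency and $E_F=T_F$ is the central Fermi energy of the majority. At low temperature they compared it with the spin drag law of Bruun *et al.* [3],

$$
\tilde\tau_{\rm drag}=\frac{m^*/m}{(1+\alpha)E_F\tau_P}=\frac{2\pi^3}{9}\,\frac{\alpha^2}{1+\alpha}\left(\frac{m^*}{m}\right)^2\left(\frac{T}{T_F}\right)^2 . \tag{1}
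$$

Here $-\alpha E_F$, $m^*$ and $1/\tau_P$ are the energy, mass and momentum relaxation rate of a polaron. Equation (1) assumes a uniform drift through an undisturbed majority cloud. Reference [2] left the effects of inhomogeneity and back-action open. It also found strong damping in the presence of a superfluid core, but could not determine whether the current crosses the core or avoids it.

Inhomogeneity has since been treated for balanced gases [4–8]. Bruun and Pethick solved the classical diffusion problem and showed the importance of the ballistic edge, leaving unequal populations and paired gases for future work [4]. Goulko, Chevy and Lobo solved the Boltzmann equation for elongated classical clouds [5]. For uniform polarized gases, coupled spin and heat transport was analyzed by Kim and Huse [9] and recently measured by Zhang, Lang and Thomas [10]. Kim and Huse pointed out that a trap also allows convection in linear response, and worked with a uniform potential to exclude it.

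Here we include convection and show that it changes the leading behavior of large clouds. We draw on three ideas from other fields. Density-compensated variations of temperature and composition are known in oceanography as spice [11]. Heat conduction can control the resistance of an inhomogeneous electron fluid [12]. Our limiting argument is a form of averaging over fast waves [13].

Section 2 derives the large-cloud limit at arbitrary temperature, and section 3 solves it for degenerate polarons. Section 4 treats finite elongated clouds, and section 5 a superfluid core. We take hydrodynamics as our starting point throughout.

## 2. Imbalanced Fermi Gases at Arbitrary Temperature

We consider a normal gas of $N=N_\uparrow+N_\downarrow$ atoms in the potential $V=\frac m2\sum_i\omega_i^2r_i^2$. With $\mu=\mu_\uparrow$ and $\Delta=\mu_\downarrow-\mu_\uparrow$, the pressure obeys $dP=n\,d\mu+n_\downarrow d\Delta+s\,dT$, where $n$ is the total density and $s$ the entropy density. We write

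$$
\rho=(n,n_\downarrow,s),\qquad \phi=(\delta\mu,\delta\Delta,\delta T),\qquad \delta\rho=C\phi ,
$$

where $C$ is the positive definite Hessian of $P$. In equilibrium $\Delta$ and $T$ are uniform and $\mu=\mu(0)-V$. Hence $\phi\cdot\nabla\rho=-\delta n\nabla V$, and

$$
\rho\cdot\nabla\phi=\nabla\delta P+\delta n\,\nabla V . \tag{2}
$$

The linearized equations of a binary fluid with mass velocity $\mathbf u$ are [14]

$$
C\,\partial_t\phi+\nabla\cdot(\rho\,\mathbf u)=\nabla\cdot(L\nabla\phi),\qquad
mn\,\partial_t\mathbf u+\rho\cdot\nabla\phi=\nabla\cdot\Pi . \tag{3}
$$

The stress $\Pi$ dissipates at the rate $\mathcal D_\eta=\int\Pi_{ij}\Pi_{ij}/2\eta$, with $\eta$ the shear viscosity. The symmetric Onsager matrix $L$ is defined by the diffusive dissipation

$$
\mathcal D[\phi]=\int\nabla\phi\cdot L\nabla\phi=\int\Big[\sigma\,|\nabla\delta\Delta+S\nabla\delta T|^2+\frac{\kappa}{T}|\nabla\delta T|^2\Big]. \tag{4}
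$$

Here $\sigma$ and $\kappa$ are the spin and heat conductivities, and $S$ is the spin thermopower. Integrals are over space unless marked otherwise. We take the coefficients to be smooth, with $\sigma,\kappa,\eta>0$. In the classical wings they tend to density-independent values.

The dipole is prepared by weak static forces on the two components, with zero total force, which are removed at $t=0$. Up to an amplitude, the initial state is

$$
\phi_0=z\,(-N_\downarrow/N,\,1,\,0),\qquad \mathbf u=0 ,
$$

and $\phi$ remains odd in $z$. With the scalar product $(\phi,\phi')=\int\phi\cdot C\phi'$ we have $(\phi_0,\phi)=N_\uparrow N_\downarrow d/N$. Therefore

$$
\frac{d(t)}{d(0)}=\frac{(\phi_0,\phi(t))}{A},\qquad A=(\phi_0,\phi_0).
$$

We let $N\to\infty$ at fixed $T/T_F$, polarization and trap shape. At a fixed value of $V/E_F$, the ratio of mean free path to cloud size falls as $N^{-1/3}$. We therefore assume (3) in a region that eventually contains any fixed multiple of the cloud size.

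For the ballistic gas outside this region we assume only the second law. The initial excess free energy is $A/2$, and local equilibrium minimizes the free energy at given conserved densities. Defining $\phi$ everywhere through those densities, we obtain

$$
(\phi,\phi)+\int mn\,u^2+2\int_0^t(\mathcal D+\mathcal D_\eta)\,dt'\le A , \tag{5}
$$

where dissipation is counted in the hydrodynamic region only.

We first identify the perturbations that can relax slowly. These are the *static* ones, with $\rho\cdot\nabla\phi=0$. By (2), $\nabla\delta P$ is then parallel to $\nabla V$, so $\delta P$ is constant on each equipotential. Being odd in $z$, it vanishes, and (2) gives $\delta n=0$. A uniform gas requires only constant pressure and has two diffusive fields [9]. The trap imposes a second constraint and leaves one.

At unitarity the energy density is $\mathcal E=3P/2$, so static perturbations are those with $\delta n=\delta\mathcal E=0$. Define

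$$
\chi=\Big(\frac{\partial n_\downarrow}{\partial\Delta}\Big)_{n,T},\qquad
c=\Big(\frac{\partial\mathcal E}{\partial T}\Big)_{n,n_\downarrow},\qquad
Q=\Big(\frac{\partial\mathcal E}{\partial n_\downarrow}\Big)_{n,T}=\Delta-T\Big(\frac{\partial\Delta}{\partial T}\Big)_{n,n_\downarrow}.
$$

The constraints give $\delta T=-Q\,\delta n_\downarrow/c$. As the remaining variable we choose

$$
\theta=\delta\Delta-\frac{\Delta}{T}\delta T=\frac{\delta n_\downarrow}{\chi}-\frac QT\delta T .
$$

It follows that

$$
\delta n_\downarrow=\chi_*\theta,\qquad \frac1{\chi_*}=\frac1\chi+\frac{Q^2}{Tc}. \tag{6}
$$

Every static perturbation thus has the form $\phi=w(\mathbf r)\theta$, with components

$$
\delta T=-a\theta,\qquad \delta\Delta=(1-a\Delta/T)\,\theta,\qquad a=Q\chi_*/c , \tag{7}
$$

and with $\delta\mu$ fixed by $\delta P=0$. Using $\delta n=0$ and $T\delta s=-\Delta\,\delta n_\downarrow$, we find

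$$
(w\theta',w\theta)=\int\chi_*\theta'\theta,\qquad (\phi_0,w\theta)=\int z\chi_*\theta . \tag{8}
$$

Our main result is as follows. Average $d(t)/d(0)$ over any fixed interval of the reduced time $\tilde t=\omega_z^2t/E_F$. As $N\to\infty$, this converges to the same average of

$$
F(t)=\frac1A\int z\chi_*\theta(t),\qquad
\chi_*\partial_t\theta=w\cdot\nabla\cdot\big[L\nabla(w\theta)\big],\qquad \theta(0)=z , \tag{9}
$$

where $\theta$ is the odd solution with finite $\mathcal D[w\theta]$ for $t>0$.

To prove this, we measure time by $\tilde t$, lengths in units of $\sqrt{E_F/m}/\omega_z$, velocities in $\sqrt{E_F/m}$, energies in $E_F$ and densities in $n(0)$. Scale invariance makes all profiles and transport coefficients independent of $N$. The atom number enters only through $\lambda=\omega_z/E_F\propto N^{-1/3}$. The Laplace transform of (3) at $p>0$ reads

$$
pC\hat\phi-C\phi_0+\lambda^{-1}\nabla\cdot(\rho\hat{\mathbf u})=\nabla\cdot(L\nabla\hat\phi), \tag{10}
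$$

$$
\rho\cdot\nabla\hat\phi=\lambda\,(\nabla\cdot\hat\Pi-pn\hat{\mathbf u}). \tag{11}
$$

Inequality (5) and the Cauchy–Schwarz inequality give bounds independent of $\lambda$:

$$
(\hat\phi,\hat\phi)+\int n\hat u^2\le \frac{A}{p^2},\qquad \mathcal D[\hat\phi]+\mathcal D_\eta[\hat{\mathbf u}]\le\frac{A}{4p}.
$$

Any sequence $\lambda\to0$ therefore has a subsequence along which $\hat\phi$ converges weakly, as do the gradients in (4) on every bounded region. The limit has $\mathcal D\le A/4p$ over all space. The right side of (11) tends to zero as a distribution, so the limit is static. We write it as $w\hat\theta$.

Now multiply (10) by a static field $\phi'=w\theta'$ of compact support and integrate. The singular term vanishes identically:

$$
\int\phi'\cdot\nabla\cdot(\rho\hat{\mathbf u})=-\int\hat{\mathbf u}\cdot(\rho\cdot\nabla\phi')=0 .
$$

Passing to the limit and using (8), we obtain

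$$
p\int\chi_*\theta'\hat\theta+\int\nabla(w\theta')\cdot L\nabla(w\hat\theta)=\int z\chi_*\theta' . \tag{12}
$$

The restriction to compact support can be removed. A function $f$ that is odd in $z$ has no $s$-wave part, so $\int f^2/r^2\le\frac12\int|\nabla f|^2$. Multiplying a static field by a smooth cutoff between radii $R$ and $2R$ keeps it static. The gradient of the cutoff contributes to $\mathcal D$ at most a constant times $\int_{r>R}(\delta\Delta^2+\delta T^2)/r^2$, which vanishes as $R\to\infty$. Thus (12) holds for all odd test fields of finite norm and dissipation.

Testing with the difference of two solutions shows that $\hat\theta$ is unique, so the whole sequence converges. Equation (12) is the Laplace transform of (9), and hence the transform of $d(t)/d(0)$ converges to that of $F$ for every $p>0$. Finally, (5) gives $|d(t)/d(0)|\le1$, and decaying exponentials span a dense subspace of $L^1(0,\infty)$. The interval averages therefore converge, which completes the proof.

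Since $\theta$ is a fixed linear combination of $\delta\Delta$ and $\delta T$, the form $\mathcal D[w\theta]$ controls $\int|\nabla\theta|^2$. Together with the Gaussian decay of $\chi_*$, this gives the self-adjoint problem (9) a discrete positive spectrum. Thus $F=\sum_kW_ke^{-t/\tau_k}$ with $W_k\ge0$. Its initial value and its area are

$$
W=\frac1A\int z^2\chi_*,\qquad
\tau=\int_0^\infty F\,dt=\frac1A\max_\theta\Big\{2\int z\chi_*\theta-\mathcal D[w\theta]\Big\}. \tag{13}
$$

The overdamped fraction $W$ depends only on thermodynamics. Minimizing $\phi\cdot C\phi$ over $\delta\mu$ at $\delta\Delta=z$, $\delta T=0$ shows that $A\ge\int z^2\chi$. Consequently $W<1$ unless $Q$ vanishes throughout the cloud. The rest of the initial state is orthogonal to all static states. It excites sound and buoyancy-driven motion, akin to the composition $g$-modes of stars [15], and averages to zero.

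In the single-exponential model of [2], the area $\tau$ and the longest decay time $\tau_1$ coincide. Here they differ, and section 3 gives both.

In a balanced gas $Q=0$ by symmetry, and (9) reduces to the diffusion equation of [4]. The same happens at any polarization for $T\gg T_F$. There $\chi=n_\uparrow n_\downarrow/nT$ is Gaussian, $\sigma$ is uniform, and $A=\int z^2\chi$. Using $z\chi=-(T/m\omega_z^2)\partial_z\chi$ and maximizing (13) in Fourier space gives

$$
\tau=\frac{T}{m\omega_z^2\sigma\int\chi}\int\frac{d^3k}{(2\pi)^3}\frac{k_z^2}{k^2}|\chi_{\mathbf k}|^2
=\frac{\Lambda_z\,T\chi(0)}{2^{3/2}m\omega_z^2\sigma}. \tag{14}
$$

Here $\Lambda_z$ is the depolarization factor of the cloud, the angular average of $\omega_z^2k_z^2/\sum_i\omega_i^2k_i^2$. Uniform drift gives (14) without $\Lambda_z$. For the area under the curve, the adjustable reduction factor $\epsilon$ of [2] therefore tends to $1/\Lambda_z$, which is 3 in a spherical trap. Elongated clouds approach this value very slowly, because their ballistic edge recedes only logarithmically with $N$ [4].

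## 3. A Degenerate Gas of Polarons

We now evaluate (9) for a normal gas with central concentration $x=n_\downarrow(0)/n_\uparrow(0)\ll1$, far below the minority Fermi temperature. Having taken $N\to\infty$, we keep the leading order first in $T$ and then in $x^{1/3}=k_\downarrow/k_\uparrow$, where $k_{\uparrow,\downarrow}$ are the central Fermi momenta.

To this order the majority density is uniform across the minority cloud, and

$$
n_\downarrow=n_\downarrow(0)\,h^{3/2},\qquad h=1-\sum_i\frac{r_i^2}{R_i^2},\qquad (1+\alpha)\,m\omega_i^2R_i^2=\frac{k_\downarrow^2}{m^*}.
$$

The central densities of states are $\mathcal N_\uparrow=mk_\uparrow/2\pi^2$ and $\mathcal N_\downarrow=m^*k_\downarrow/2\pi^2$. We have

$$
A=\mathcal N_\downarrow\int z^2h^{1/2},\qquad c=\frac{\pi^2}{3}\mathcal N_\uparrow T,\qquad \Delta=-(1+\alpha)E_F .
$$

Inside the minority cloud $Q=\Delta+O(T^2)$ and $\chi$ stays finite, so (6) gives $\chi_*=Tc/\Delta^2$. Outside it, $\chi_*\le\chi$ is exponentially small. We will need three averages over the ellipsoid $h>0$, taken with weight $z^2$:

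$$
\langle h^{1/2}\rangle=\frac{5\pi}{32},\qquad \langle h^{3/2}\rangle=\frac{15\pi}{256},\qquad \langle h^3\rangle=\frac{16}{231}.
$$

The first gives the overdamped fraction

$$
W=\frac{32\pi}{15}\,\frac{m/m^*}{(1+\alpha)^2\,x^{1/3}}\left(\frac{T}{T_F}\right)^2 . \tag{15}
$$

Its smallness has a simple cause. Replacing a majority atom by a polaron lowers the energy by $(1+\alpha)E_F$, and so lowers the pressure. A polaron-rich region is compressed and sinks unless it is also warmer, and a degenerate gas has little thermal pressure to offer.

To find the decay rate, note that (7) gives $\delta T=-T\theta/\Delta$ and $\delta\Delta=O(T^2)\theta$. In a Fermi liquid $\sigma\propto T^{-2}$, $S\propto T$ and $\kappa\propto T^{-1}$. The first term of (4) is therefore smaller than the second by a factor of order $T^2$.

Outside the minority cloud, the majority atoms have exponentially few collision partners, and $\kappa$ is exponentially large. This connected shell is isothermal, and odd parity sets $\delta T=0$ there. Equation (9) becomes

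$$
\partial_t\theta=\nabla\cdot(D_T\nabla\theta),\qquad D_T=\kappa/c,\qquad \theta=0\ \text{at}\ h=0 . \tag{16}
$$

We calculate $D_T$ at the trap center from the same scattering amplitude that underlies (1). Momentum transfers obey $q\le2k_\downarrow\ll k_\uparrow$, so the amplitude is $\gamma=\partial(-\alpha E_F)/\partial n_\uparrow=-\alpha/\mathcal N_\uparrow$ [3]. A majority atom scatters into a given state at the rate $2\pi\gamma^2S_\downarrow$, where

$$
S_\downarrow(q,\omega)=\frac{m^{*2}\,\omega}{4\pi^2q\,(1-e^{-\omega/T})}
$$

is the minority structure factor. Let $\xi$ be the energy measured from the Fermi level in units of $T$. The final states have measure $\mathcal N_\uparrow T\,d\xi'\,q\,dq/2k_\uparrow^2$. Integrating over $q$ gives the transition rate

$$
\nu\,\frac{\xi'-\xi}{e^{\xi'-\xi}-1}\,d\xi',\qquad
\nu=\frac\pi2\,\alpha^2\left(\frac{m^*}{m}\right)^2\frac{k_\downarrow}{k_\uparrow}\,\frac{T^2}{E_F}. \tag{17}
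$$

As a check, a uniform drift has the friction coefficient $\zeta=m^*n_\downarrow/\tau_P=\pi^2\mathcal N_\uparrow\nu\,\overline{q^2}/9$, with $\overline{q^2}=4k_\downarrow^2/3$. This reproduces (1), including its prefactor.

To leading order in $k_\downarrow/k_\uparrow$, heat is carried by the majority, and collisions change their energy but not their direction. Write $\delta f=f(1-f)\psi$, with $f$ the Fermi function. The Boltzmann equation is

$$
\nu\int d\xi'\,\frac{\xi'-\xi}{2\sinh\frac{\xi'-\xi}{2}}\,\frac{\cosh\frac\xi2}{\cosh\frac{\xi'}2}\,\big[\psi(\xi)-\psi(\xi')\big]=-\xi\,\frac{\mathbf v\cdot\nabla T}{T}.
$$

Equations of this type are known to be exactly solvable [16], and here the solution can be checked directly. For $\psi=\tanh(\xi/2)$ the integrand is $(\xi-\xi')/[2\cosh^2(\xi'/2)]$, whose integral is $2\xi$. Hence $\psi=-(\mathbf v\cdot\nabla T/2\nu T)\tanh(\xi/2)$. Since $\int\xi\tanh(\xi/2)f(1-f)\,d\xi=1$, the heat current gives

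$$
\kappa=\frac{\mathcal N_\uparrow v_F^2T}{6\nu},\qquad D_T(0)=\frac{v_F^2}{2\pi^2\nu}, \tag{18}
$$

with $v_F=k_\uparrow/m$. This exceeds the uniform-drift spin diffusivity $k_\downarrow^2\tau_P/3m^{*2}$ by the factor $2m^*/(3mx)$, confirming the scaling expected in [9].

Away from the center $\nu\propto h^{1/2}$, so $D_T=D_T(0)h^{-1/2}$. Direct differentiation gives, for any trap shape,

$$
-\nabla\cdot\big[h^{-1/2}\nabla(zh^{3/2})\big]=\Big(\frac8{R_z^2}+\frac3{R_x^2}+\frac3{R_y^2}\Big)z .
$$

The maximizer in (13) solves $-\nabla\cdot(D_T\nabla\theta)=z$ and vanishes at $h=0$. It is therefore $\theta=t_0\,zh^{3/2}$, where

$$
t_0=\frac{\pi^3\alpha^2}{1+\alpha}\,\frac{m^*}{m}\,\frac{x\,T^2}{E_F\,\Omega^2},\qquad \Omega^2=8\omega_z^2+3\omega_x^2+3\omega_y^2 .
$$

Then $\tau=W\langle h^{3/2}\rangle t_0$, or

$$
\boxed{\;\tilde\tau=\frac{\pi^5}{8}\,\frac{\alpha^2}{(1+\alpha)^3}\,\frac{\omega_z^2}{8\omega_z^2+3\omega_x^2+3\omega_y^2}\;x^{2/3}\left(\frac{T}{T_F}\right)^4\;} \tag{19}
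$$

This replaces (1) in the large-cloud limit. The effective mass has cancelled.

A fit at late times would instead measure the longest decay time $\tau_1$ of (16). The Rayleigh quotient of $zh^{3/2}$ gives $\tau_1\ge t_0\langle h^3\rangle/\langle h^{3/2}\rangle$. The lowest odd eigenfunction $\theta_1$ has the sign of $z$, and self-adjointness gives $\tau_1=t_0\int\theta_1zh^{3/2}/\int\theta_1z\le t_0$. Thus

$$
0.376\,t_0<\tau_1\le t_0,\qquad \frac{t_0}{\tau_{\rm drag}}=\frac92\,\frac{m}{m^*}\,\frac{\omega_z^2}{\Omega^2}\,x . \tag{20}
$$

This time still scales as $T^2$, but it measures thermal diffusion and is shorter than (1) by a factor proportional to $x$. A $T^2$ dependence alone therefore does not identify spin drag.

## 4. Elongated Clouds of Finite Size

The limit $N\to\infty$ is not uniform in temperature. At low $T$ the polarized shell becomes hydrodynamic only for exponentially large $N$, and we have not bounded the rate of convergence. Equation (19) is thus an asymptotic law and does not describe the clouds of [2].

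To see how backflow begins, we consider an axisymmetric cloud at leading order in $\omega_z/\omega_\perp$. Following [4], we end the hydrodynamic region at a radius $r_c(z)$ that no current crosses, and we take this boundary to be free of stress. This is a long-wavelength expansion of a model with a boundary, separate from the limit proved above.

Let $\Phi$ and $\mathbf U$ be the integrals of $\phi$ and $\mathbf u$ over all time. Inertia drops out of the integrated equations (3), because the gas starts and ends at rest. At leading order, transverse diffusion and force balance make $\Phi$ a function of $z$ alone. The axial force balance is

$$
\frac1r\,\partial_r(r\eta\,\partial_rU_z)=\rho\cdot\partial_z\Phi .
$$

A bar will denote the integral over a cross section. The stress-free boundary requires $\bar\rho\cdot\partial_z\Phi=0$. We use this to eliminate the first component of $\Phi$ and integrate once:

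$$
2\pi r\eta\,\partial_rU_z=\sum_{j=2,3}g_j\,\partial_z\Phi_j,\qquad
g_j(r)=\int_0^r\Big(\rho_j-\frac{\bar\rho_j}{\bar n}\,n\Big)2\pi r'\,dr' .
$$

Relative to the mean mass flow, the advected current of $\rho_i$ is $\int U_z\,\partial_rg_i\,dr=-\int g_i\,\partial_rU_z\,dr$. Adding diffusion, the current is $-G\,\partial_z\Phi$, with the $2\times2$ conductance

$$
G_{ij}=\bar L_{ij}+\int_0^{r_c}\frac{g_ig_j}{2\pi r\eta}\,dr . \tag{21}
$$

The initial excess beyond the plane $z$ is $I(z)=\int_{z'>z}C\phi_0$, and all of it must cross that plane. Hence $G\,\partial_z\Phi=J$, where $J_i=I_i-\bar\rho_iI_1/\bar n$. An integration by parts gives $A\tau=(\phi_0,\Phi)=\int J\cdot\partial_z\Phi\,dz$, so

$$
\tau=\frac1A\int J\cdot G^{-1}J\;dz . \tag{22}
$$

This quadrature applies to normal clouds at any temperature and polarization. The second term of (21) is positive semidefinite, so backflow can only shorten $\tau$. Where it dominates, $\tau\propto\eta$, and more frequent collisions speed up the relaxation. This is a spin analogue of the Gurzhi effect [17]. The term carries no spin when $n_\downarrow/n$ is uniform across the cloud, which is why it does not appear in [4–6].

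For a rough estimate, take $N_\downarrow\ll N_\uparrow$, a constant viscosity, and Gaussian profiles with transverse $1/e$ radii $R_{\uparrow,\downarrow}$. The backflow part of $G_{22}$, divided by the uniform-drift conductance $\bar n_\downarrow\tau_P/m^*$, is

$$
\frac{\zeta R_\downarrow^2}{4\eta}\,\ln\frac{(R_\uparrow^2+R_\downarrow^2)^2}{4R_\uparrow^2R_\downarrow^2}. \tag{23}
$$

Small-angle scattering relaxes the $l$th harmonic of the majority Fermi surface at a rate proportional to $l(l+1)$. The viscous relaxation rate is therefore $3\zeta/mn_\uparrow$, which gives $\eta\approx n_\uparrow^2k_\uparrow^2/15\zeta$.

For the coldest clouds of [2] we estimate $x\approx0.2$, $T\approx0.15\,T_F$, $E_F\approx90\,\omega_\perp$ and $R_\downarrow\approx0.7R_\uparrow\approx0.35\,v_F/\omega_\perp$. The ratio (23) is then about 0.1, consistent with the observed agreement with (1). This is only an order of magnitude, since the majority mean free path is comparable to $R_\downarrow$. The ratio grows as $(E_F/\omega_\perp)^2$, and would reach unity in a cloud about three times wider at the same density.

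## 5. A Polarized Gas with a Superfluid Core

We return to $N\to\infty$ and allow a polarized superfluid core at nonzero temperature, described by two-fluid hydrodynamics [18]. We make two further assumptions:

1. The transport coefficients are finite and positive up to the interface, and $\delta\Delta$ and $\delta T$ are continuous across it. This is appropriate for large clouds, since the interface resistance per unit area [19] does not grow with cloud size, while that of the bulk does.
2. The ratio $M/s$, with $M=n_\uparrow-n_\downarrow$, has a nonzero gradient almost everywhere in the core. This is the generic case for an imbalanced gas.

The total momentum equation retains the force $\rho\cdot\nabla\phi$. In addition, the superfluid accelerates under $-\nabla\delta\mu_s$, where $\mu_s=\mu+\Delta/2$. The second law bounds the kinetic energies and all viscous terms, as in (5). The argument applied to (11) therefore makes both forces vanish in the limit. Odd parity then gives

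$$
\delta P=\delta n=\delta\mu_s=0
$$

in the core. If the density jumps at the interface, $\delta n=0$ also excludes a displacement of the interface.

Since $dP=n\,d\mu_s-\frac12M\,d\Delta+s\,dT$, the first two conditions read

$$
-\tfrac12M\,\delta\Delta+s\,\delta T=0,\qquad -\tfrac12M'\,\delta\Delta+s'\,\delta T=0 , \tag{24}
$$

where a prime denotes $\partial/\partial\mu_s$ at fixed $\Delta$ and $T$. The determinant is $\frac12s^2(M/s)'$, which is nonzero by assumption. Hence the slow part of $\phi$ vanishes throughout the core.

Test fields supported in the normal shell give (12) as before. Equations (9) and (13) therefore hold in the shell, with $\theta=0$ on the interface and with $A$ still the static response of the whole cloud.

The core thus acts as a short circuit. The diffusive currents of the shell meet it at right angles instead of bending around it. The mechanism is counterflow, in which the normal component carries spin and entropy together, as noted in [9]. In a uniform superfluid, counterflow removes one combination of $\nabla\delta\Delta$ and $\nabla\delta T$. Equation (24) shows that in a trap it removes both.

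Strong damping nevertheless survives, since $\chi_*>0$ in the shell makes both $W$ and $\tilde\tau$ positive. In this limit they are independent of the transport coefficients and the critical velocity of the superfluid.

## 6. Conclusions

We have derived the large-cloud limit of spin dipole relaxation in a polarized unitary Fermi gas, without assuming a drift profile or a stationary majority. The overdamped part of the dipole is set by the spin susceptibility at fixed density and energy. For degenerate polarons it decays by heat conduction, and the integrated relaxation time obeys the $T^4$ law (19). A polarized superfluid core offers no resistance, and the damping comes from the normal shell. The clouds of [2] are far from this limit, but (22) describes how backflow enters as they are made wider. With the local coefficients now being measured in box traps [10], these results link uniform and trapped measurements of spin transport.
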